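\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathbb L}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\te}{\theta}
\newcommand{\Ieq}{I_{\mathrm{eq}}}
\newcommand{\Heq}{\widehat H_{\mathrm{eq}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

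\begin{document}

\title[A short proof of the Harder-Narasimhan relation]
{A short proof of the Harder-Narasimhan relation for quivers with potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mozgovoy's Harder-Narasimhan relation for the motivic
Donaldson-Thomas invariants of a quiver with potential. It uses neither
Harder-Narasimhan filtrations nor extension groups. Cutting every representation
once, at the smallest subrepresentation maximizing a linear form, splits the
total generating series into two factors. The relation follows from the
uniqueness of this factorization, and its explicit solution follows by inverting
the first factor. We also recover the homomorphism property of the equivariant
integration map. The same argument works over finite fields and for motivic
classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

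Our aim in this note is to simplify the proof of the main result of Mozgovoy
\cite{Moz}. To a quiver with a homogeneous potential and a stability parameter
$\te$ he attaches invariants $A^\te_\al$, by comparing the fibres over $0$ and
$1$ of the trace of the potential on the stack of semistable representations.
This definition is motivated by a formula of Behrend, Bryan, and Szendr\H oi
\cite{BBS} for motivic vanishing cycles. The result is that the generating
series of these invariants satisfy the Harder-Narasimhan relation
$$A=\prod^{\leftarrow}_\mu A^\te_\mu$$
in the quantum torus, where $A$ does not depend on $\te$
\cite[Theorem 5.6]{Moz}. It is accompanied by an integration homomorphism on the
equivariant Hall algebra \cite[Proposition 5.2]{Moz} and by a closed formula for
$A^\te_\al$ \cite[Theorem 5.7]{Moz}. We prove all three statements
(Theorem~\ref{HN}, Corollary~\ref{hall} and Theorem~\ref{closed}).

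The proof in \cite{Moz}, recalled also by Fei \cite{Fei}, imports three results,
for which see Reineke \cite{Rei}. The first is the existence and uniqueness of
Harder-Narasimhan filtrations. The second is the integration map for the zero
potential, which Reineke obtains from Riedtmann's formula for Hall numbers. The
third, needed for the closed formula, is an inversion theorem, which he proves
by a cancellation over the convex coarsenings of a polygon. Nagao \cite{Nag}
proves a motivic version of the relation using the Harder-Narasimhan
stratification. The more general theories of Kontsevich and Soibelman
\cite{KS1,KS2} and of Davison and Meinhardt \cite{DM} also start from these
filtrations.

We use none of the three results. The point is that \emph{every} series with
constant term $1$ is an ordered product over the slopes, for a trivial reason.
So one only has to recognize the factor of a given slope $c$. For this it is
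enough to write $A=A^+\circ A^-$, where $A^+$ involves only slopes $>c$ and
$A^-$ only slopes $\le c$. Such an identity comes from a single
subrepresentation in each representation and a count of block triangular
matrices. Rewritten as $(A^+)^{-1}\circ A=A^-$, it is a triangular linear system
whose solution is the closed formula, and no cancellation has to be found.
Filtrations with more than two steps never occur, so even the associativity of
the Hall algebra is not needed. The only facts that we quote are the elementary
rules for computing in the Grothendieck ring of varieties. Over a finite field
we quote nothing.

The ingredients are known, and our contribution is the shortcut that they make
possible. Lemma~\ref{cut} describes the usual torsion pair of a linear form, see
Baumann, Kamnitzer, and Tingley \cite[Section 3]{BKT} and Bridgeland
\cite[Section 6]{Br2}. Formal factorizations by slope and by the sign of a
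linear form are basic tools of Kontsevich and Soibelman \cite{KS1,KS3}. The
closest antecedent of our argument is Bridgeland's Hall algebra scattering
diagram \cite[Theorem 6.5]{Br2}, where semistable objects give the middle factor
of such a factorization. The fibre bundles of Section~\ref{sec:int} appear in
\cite[Section 3]{Rei}. The recursion for the inverse of a factor is classical
for Wiener-Hopf factorizations, see Atkinson \cite{Atk}. In our case it amounts
to Reineke's transfer matrix \cite[Corollary 5.5]{Rei}, which he deduces from
the closed formula.

\section{Preliminaries}

\subsection{Point counts and motivic classes}\label{classes}
We treat two ground fields at once. If $k=\FF_q$, a \emph{space} is a finite
set, a variety stands for its set of $k$-points, and we put
$$[X]=\#X,\qquad \LL=q,\qquad K=\QQ(q^{1/2}).$$
If $k=\CC$, a space is a complex variety, maps and actions are algebraic,
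$\LL$ is the class of the affine line, and $[X]$ is the class of $X$ in
$$K=K_0(\mathrm{Var}_\CC)[\LL^{\pm1/2},(\LL^n-1)^{-1}:n\ge1].$$
In both cases $[X]$ is additive under finite decompositions into locally closed
pieces, multiplicative in Zariski locally trivial fibrations, and preserved by
bijective maps, and $[\GL_n]$ is invertible in $K$. For $k=\CC$ see
\cite[Section 2]{Br1}.

\subsection{Quantum torus}
Let $Q=(Q_0,Q_1)$ be a finite quiver. For $\al,\be\in\ZZ^{Q_0}$ put
$|\al|=\sum\al_i$ and
$$\chi(\al,\be)=\sum_{i\in Q_0}\al_i\be_i-\sum_{a:i\to j}\al_i\be_j,\quad
\ang{\al,\be}=\chi(\al,\be)-\chi(\be,\al),\quad T(\al)=\chi(\al,\al).$$
The quantum torus $\TT$ consists of the series
$F=\sum_{\al\in\NN^{Q_0}}F_\al x^\al$ with $F_\al\in K$, multiplied by the rule
$$x^\al\circ x^\be=(-\LL^{1/2})^{\ang{\al,\be}}x^{\al+\be}.$$
We write $F[\al]=F_\al x^\al$ for the term of degree $\al$.

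\subsection{Representations and stability}\label{reps}
The group $G_\al=\prod_i\GL_{\al_i}(k)$ acts by conjugation on the space
$$R_\al=\bigoplus_{a:i\to j}\Hom(k^{\al_i},k^{\al_j})$$
of representations of dimension vector $\al$. Fix $\te\in\RR^{Q_0}$. The slope
of $\al\in\NN^{Q_0}\setminus\{0\}$, and of any representation of dimension
$\al$, is $\mu(\al)=\te\cdot\al/|\al|$. Let $R^{\mathrm{ss}}_\al\subset R_\al$
consist of the semistable representations, that is, those with no nonzero
subrepresentation of slope greater than $\mu(\al)$.

Since Grassmannians are projective, having a subrepresentation of a prescribed
dimension vector is a closed condition on $R_\al$. Hence a subset defined by
forbidding certain dimension vectors of subrepresentations is open. This applies
to $R_\al^{\mathrm{ss}}$.

\subsection{Potentials and weights}
A potential is a finite $k$-linear combination $W=\sum\lambda_uu$ of cycles. Its
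trace $w(M)=\sum\lambda_u\tr(M_u)$ is a $G_\al$-invariant function on $R_\al$,
where $M_u$ is the composition of the maps of $M$ along $u$. A weight function
$\wt:Q_1\to\ZZ$ defines an action $(tM)_a=t^{\wt(a)}M_a$ of $k^*$ on $R_\al$.
It commutes with $G_\al$, and the same subspaces are subrepresentations of $M$
and of $tM$. Until Section~\ref{sec:arb} we assume that the weights are chosen
so that
\begin{equation}\label{hom}
w(tM)=t\,w(M)\qquad\text{for all }t\in k^*\text{ and all }M.
\end{equation}

\begin{remark}
Such weights exist under the hypotheses of \cite{Moz}. Let $\Lambda$ be the
quotient of $\ZZ^{Q_1}\oplus\ZZ\omega$ identifying the sum of the arrows of each
cycle of $W$ with $\omega$. It is required in \cite[Remark 2.4]{Moz} that some
homomorphism $\Lambda\to\ZZ$ sends $\omega$ to $1$. Its values on the arrows
give every cycle of $W$ weight $1$, which implies \eqref{hom}. We need no
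positivity of the weights.
\end{remark}

\section{Donaldson-Thomas series}

A \emph{family} of dimension $\al$ is a space $X$ with an action of
$G_\al\times k^*$ and an equivariant map $X\to R_\al$, $\xi\mapsto M_\xi$. The
main examples are the invariant open subsets of $R_\al$ (all invariant subsets,
if $k$ is finite). We write $w(\xi)=w(M_\xi)$. For any space $X$ with a function
$w$, let
$$X_s=w^{-1}(s)\quad(s\in k),\qquad \Phi(X)=[X_0]-[X_1].$$
The \emph{integral} of a family of dimension $\al$ is
$$J(X)=(-\LL^{1/2})^{T(\al)}\frac{\Phi(X)}{[G_\al]}\,x^\al\in\TT.$$

\begin{definition}\label{def}
The Donaldson-Thomas invariants and their series are given by
$A_\al x^\al=J(R_\al)$, $A^\te_\al x^\al=J(R^{\mathrm{ss}}_\al)$, and
$$A=1+\sum_{\al\ne0}A_\al x^\al,\qquad
A^\te_\mu=1+\sum_{\mu(\al)=\mu}A^\te_\al x^\al\quad(\mu\in\RR).$$
\end{definition}

\begin{remark}
By \eqref{hom}, the action identifies $k^*\times X_1$ with $X\setminus X_0$ for
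any family $X$. Therefore
\begin{equation}\label{compare}
\Phi(X)=\frac{[X]-\LL[X_0]}{1-\LL}.
\end{equation}
As the class of the stack $X/G_\al$ is $[X]/[G_\al]$, Definition~\ref{def}
agrees with \cite[Definition 4.5]{Moz} and with its version over $\FF_q$.
\end{remark}

\section{Integration map}\label{sec:int}

Let $X$ and $Y$ be families of dimensions $\al$ and $\be$. Put
$$E=\bigoplus_{a:i\to j}\Hom(k^{\be_i},k^{\al_j}),\qquad Z=X\times Y\times E,$$
and attach to $z=(\xi,\eta,e)\in Z$ the representation
$$M_z=\begin{pmatrix}M_\xi&e\\0&M_\eta\end{pmatrix}\in R_{\al+\be}.$$
Let $P$ be the block upper triangular subgroup of $G=G_{\al+\be}$. It acts on
$Z$, through its diagonal blocks on $\xi,\eta$ and by conjugation on $M_z$. The
evident action of $k^*$ commutes with this one. The quotient $G/P$ is a product
of Grassmannians, and $G\to G/P$ has sections over the standard charts. So the
\emph{Hall product}
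$$X*Y=G\times_PZ$$
is a Zariski locally trivial fibration over $G/P$ with fibre $Z$. It is a family
of dimension $\al+\be$ under the map $(g,z)\mapsto gM_z$.

If $X$ and $Y$ are subsets of $R_\al$ and $R_\be$, then
$(g,z)\mapsto(gM_z,gk^\al)$ identifies the points of $X*Y$ with the pairs
\begin{equation}\label{pairs}
(M,U),\qquad M\in R_{\al+\be},\quad U\subset M,\quad U\in X,\quad M/U\in Y,
\end{equation}
where $U$ is a subrepresentation and membership is meant up to isomorphism.
Indeed, both are $G$-sets over $G/P$ with fibre $Z$ over the coordinate
subspace~$k^\al$.

\begin{proposition}\label{mult}
For any families $X,Y$ we have $J(X*Y)=J(X)\circ J(Y)$.
\end{proposition}

\begin{proof}
Traces see only diagonal blocks, so $w(gM_z)=w(\xi)+w(\eta)$. Equip $X\times Y$
with this function. In its fibre over $s$, the locus $w(\xi)=s$ is
$X_s\times Y_0$. Rescaling $\eta$ by $(s-w(\xi))^{-1}$ identifies the rest with
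$(X\setminus X_s)\times Y_1$. Thus
$$[(X\times Y)_s]=[X_s]\,\Phi(Y)+[X][Y_1].$$
Subtracting the case $s=1$ from the case $s=0$, we get
\begin{equation}\label{TS}
\Phi(X\times Y)=\Phi(X)\Phi(Y).
\end{equation}
The local trivializations of $X*Y$ preserve $w$, and
$[P]=[G_\al][G_\be]\LL^{\sum\al_i\be_i}$. Hence
\begin{equation}\label{bundle}
\frac{\Phi(X*Y)}{[G]}=\frac{[E]}{[P]}\,\Phi(X\times Y)
=\LL^{-\chi(\be,\al)}\frac{\Phi(X)}{[G_\al]}\frac{\Phi(Y)}{[G_\be]}.
\end{equation}
Finally, $T(\al+\be)-2\chi(\be,\al)=T(\al)+T(\be)+\ang{\al,\be}$.
\end{proof}

The rest of this section translates the proposition into the language of
\cite{Moz}; it is not needed for Section~\ref{sec:HN}. Let $k=\FF_q$. The
completed Hall algebra $\widehat H$ consists of the $K$-valued functions on
isomorphism classes of representations, with product
$(f\circ g)(M)=\sum_{U\subset M}f(U)g(M/U)$. Its equivariant part $\Heq$
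consists of the $k^*$-invariant functions. Let $f_0$ equal $f$ where $w=0$ and
vanish elsewhere. Put
$$I(f)=\sum_\al\frac{(-q^{1/2})^{T(\al)}}{\#G_\al}\sum_{M\in R_\al}f(M)\,x^\al,
\qquad \Ieq(f)=\frac{I(f)-qI(f_0)}{1-q}.$$
These are the maps of \cite{Moz}, since the orbit of $M$ has
$\#G_\al/\#\Aut M$ points.

\begin{corollary}\label{hall}
The integration map $\Ieq:\Heq\to\TT$ is a homomorphism of algebras.
\end{corollary}

\begin{proof}
For a family $X$, let $f_X(M)$ be the number of its points over $M$. Then
$\Ieq(f_X)=J(X)$ by \eqref{compare}. The functions $f_X$ of invariant subsets
span $\Heq$ in each degree, and they satisfy $f_X\circ f_Y=f_{X*Y}$ by
\eqref{pairs}. Now apply Proposition~\ref{mult}. The unit $f_{R_0}$ is sent to
$J(R_0)=1$.
\end{proof}

\begin{remark}
The action defining $\Heq$ should satisfy \eqref{hom}; this is implicit in the
proof in \cite{Moz} and explicit in \cite{Fei}. The case where $W$ has weight
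$m$ prime to $q-1$ is included, since multiplying all weights by an inverse of
$m$ modulo $q-1$ does not change the orbits. For other $m$ the statement can
fail. Take $q=3$, two loops $a,b$ of weight $1$ at one vertex, and $W=ab$. Let
$f$ be the characteristic function of the one-dimensional representations
$\pm(1,1)$. Then $f_0=(f\circ f)_0=0$, while $I(f\circ f)=I(f)^2\ne0$ by the
corollary for the zero potential. So $\Ieq(f\circ f)=-I(f)^2/2$ differs from
$\Ieq(f)^2=I(f)^2/4$. The invariants $A^\te_\al$ do not depend on the choice of
weights.
\end{remark}

\section{Harder-Narasimhan relation}\label{sec:HN}

Fix $c\in\RR$ and consider the linear form $d(\al)=\te\cdot\al-c|\al|$. For
$\al\in\NN^{Q_0}\setminus\{0\}$ it has the sign of $\mu(\al)-c$. We evaluate $d$
on representations through their dimension vectors. Call a representation
\emph{positive} if all its nonzero quotients have $d>0$, and \emph{nonpositive}
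if all its subrepresentations have $d\le0$.

\begin{lemma}\label{cut}
Every representation $M$ has exactly one positive subrepresentation $U$ such
that $M/U$ is nonpositive.
\end{lemma}

\begin{proof}
The form $d$ takes finitely many values on subrepresentations of $M$. Among
those where it is maximal, choose $U$ of least dimension. Then $d(U/V)>0$ for
$V\subsetneq U$ and $d(V/U)\le0$ for $V\supset U$, as required. If $U$ and $U'$
both have the stated properties, then the image of $U$ in $M/U'$ is a quotient
of $U$ with $d\le0$, so it is zero. Thus $U\subset U'$, and $U=U'$ by symmetry.
\end{proof}

By Section~\ref{reps}, the positive and the nonpositive representations form
invariant open subsets $R^+_\al$ and $R^-_\al$ of $R_\al$. Put
$A^\pm=\sum_\al J(R^\pm_\al)$.

Let $\Gamma^+$ (resp.\ $\Gamma^-$) be the set of series in $\TT$ with constant
term $1$ whose other terms have degrees with $d>0$ (resp.\ $d\le0$). These are
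groups, because $d$ is additive and $(1-F)^{-1}=\sum_{n\ge0}F^n$ when $F_0=0$.
Clearly $\Gamma^+\cap\Gamma^-=\{1\}$.

\begin{proposition}\label{two}
We have $A=A^+\circ A^-$, and this is the only way to write $A$ as an element of
$\Gamma^+$ times an element of $\Gamma^-$. If $\mu(\al)=c$, then
$A^-_\al=A^\te_\al$.
\end{proposition}

\begin{proof}
By Lemma~\ref{cut} and \eqref{pairs}, the map
$$\bigsqcup_{\al+\be=\ga}R^+_\al*R^-_\be\to R_\ga$$
is bijective. It preserves $w$, so Proposition~\ref{mult} gives
$A=A^+\circ A^-$. A representation is a quotient and a subrepresentation of
itself, so $A^\pm\in\Gamma^\pm$. Uniqueness follows from
$\Gamma^+\cap\Gamma^-=\{1\}$. If $\mu(\al)=c$, then
$R^-_\al=R^{\mathrm{ss}}_\al$ by definition.
\end{proof}

\begin{theorem}[Harder-Narasimhan relation]\label{HN}
Every $\te\in\RR^{Q_0}$ gives a factorization
$$A=\prod^{\leftarrow}_{\mu\in\RR}A^\te_\mu,$$
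in which the slopes decrease from left to right.
\end{theorem}

\begin{proof}
Consider series $B_\mu=1+\sum_{\mu(\al)=\mu}b_\al x^\al$ with unknown
coefficients. The coefficient of $x^\al$ in their ordered product is $b_\al$
plus a polynomial in the $b_\be$ with $|\be|<|\al|$. So we can choose the
$b_\al\in K$ recursively to make this product equal to $A$. For any $c\in\RR$,
the factors with $\mu>c$ multiply to an element of $\Gamma^+$, and the others to
an element of $\Gamma^-$. By Proposition~\ref{two},
$$A^-=B_c\circ\prod^{\leftarrow}_{\mu<c}B_\mu.$$
The terms with $d=0$ add up to $A^\te_c$ on the left and to $B_c$ on the right.
Hence $B_c=A^\te_c$ for all $c$.
\end{proof}

\begin{theorem}\label{closed}
For every $\te\in\RR^{Q_0}$ and $\al\in\NN^{Q_0}\setminus\{0\}$,
$$A^\te_\al=\sum(-1)^{n-1}(-\LL^{1/2})^{\sum_{i<j}\ang{\al_i,\al_j}}
A_{\al_1}\cdots A_{\al_n},$$
summed over the ordered decompositions $\al=\al_1+\dots+\al_n$ into nonzero
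dimension vectors with $\mu(\al_1+\dots+\al_j)>\mu(\al)$ for $1\le j<n$.
\end{theorem}

\begin{proof}
Take $c=\mu(\al)$ and $C=(A^+)^{-1}\in\Gamma^+$. By Proposition~\ref{two} we
have $C\circ(A-1)=A^--C$. In a degree $\ga\ne0$ this gives
$$A[\ga]+\sum_{\substack{0<\be<\ga\\ \mu(\be)>c}}C[\be]\circ A[\ga-\be]=
\begin{cases}
A^\te_\ga x^\ga&\text{if }\mu(\ga)=c,\\
-C[\ga]&\text{if }\mu(\ga)>c,
\end{cases}$$
where vectors are ordered componentwise. By the second case and induction on
$|\ga|$, the left side equals
$\sum(-1)^{n-1}A[\al_1]\circ\dots\circ A[\al_n]$, summed over the ordered
decompositions of $\ga$ into nonzero vectors whose proper partial sums have
slope $>c$. Put $\ga=\al$ and multiply out the monomials.
\end{proof}

\section{Arbitrary potentials}\label{sec:arb}

In the proofs of Proposition~\ref{mult} and Theorems~\ref{HN} and~\ref{closed},
the action of $k^*$ served only to establish \eqref{TS}. For an arbitrary
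potential, omit this action from the definition of a family and change $\Phi$ as
follows.

If $k=\FF_q$, take $K=\CC$, choose a nontrivial character
$\psi:\FF_q\to\CC^*$, and put $\Phi(X)=\sum_{\xi\in X}\psi(w(\xi))$. This gives
the invariants of \cite[Section 6]{Moz}. If $k=\CC$, let $\Phi(X)$ be the class
of $(X,w)$ in the Grothendieck group of varieties over the affine line, with the
product
$$[X,f]\cdot[Y,g]=[X\times Y,f+g].$$
Put $[X]=[X,0]$, and obtain $K$ from this ring as in Section~\ref{classes}.
This is a motivic counterpart of the exponential invariants of \cite{KS2}.

In both cases \eqref{TS} is immediate and $\Phi(R_0)=1$. Moreover, $\Phi$ is
additive and is unchanged by bijective maps preserving $w$; over $\CC$ such a
map is an isomorphism on suitable strata \cite[Lemma 2.8]{Br1}. Cutting $G/P$
into pieces over which $X*Y$ is trivial gives \eqref{bundle} as before. No other
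property of $\Phi$ was used, so Proposition~\ref{mult} and Theorems~\ref{HN}
and~\ref{closed} hold for these invariants and every potential.

\begin{thebibliography}{99}

\bibitem{Atk}
F.~V. Atkinson, \emph{Some aspects of Baxter's functional equation},
J. Math. Anal. Appl. \textbf{7} (1963), 1--30.

\bibitem{BKT}
P.~Baumann, J.~Kamnitzer, and P.~Tingley,
\emph{Affine Mirkovi\'c-Vilonen polytopes},
Publ. Math. IH\'ES \textbf{120} (2014), arXiv:1110.3661.

\bibitem{BBS}
K.~Behrend, J.~Bryan, and B.~Szendr\H oi,
\emph{Motivic degree zero Donaldson-Thomas invariants},
Invent. Math. \textbf{192} (2013).

\bibitem{Br1}
T.~Bridgeland, \emph{An introduction to motivic Hall algebras},
Adv. Math. \textbf{229} (2012), arXiv:1002.4372.

\bibitem{Br2}
T.~Bridgeland,
\emph{Scattering diagrams, Hall algebras and stability conditions},
Algebr. Geom. \textbf{4} (2017), arXiv:1603.00416.

\bibitem{DM}
B.~Davison and S.~Meinhardt, \emph{Donaldson-Thomas theory for categories of
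homological dimension one with potential}, arXiv:1512.08898.

\bibitem{Fei}
J.~Fei, \emph{Counting using Hall algebras III. Quivers with potentials},
arXiv:1307.2667.

\bibitem{KS1}
M.~Kontsevich and Y.~Soibelman, \emph{Stability structures, motivic
Donaldson-Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem{KS2}
M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential
Hodge structures and motivic Donaldson-Thomas invariants}, arXiv:1006.2706.

\bibitem{KS3}
M.~Kontsevich and Y.~Soibelman, \emph{Wall-crossing structures in
Donaldson-Thomas invariants, integrable systems and mirror symmetry},
arXiv:1303.3253.

\bibitem{Moz}
S.~Mozgovoy, \emph{On the motivic Donaldson-Thomas invariants of quivers with
potentials}, arXiv:1103.2902.

\bibitem{Nag}
K.~Nagao, \emph{Wall-crossing of the motivic Donaldson-Thomas invariants},
arXiv:1103.2922.

\bibitem{Rei}
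M.~Reineke, \emph{The Harder-Narasimhan system in quantum groups and cohomology
of quiver moduli}, Invent. Math. \textbf{152} (2003), arXiv:math/0204059.

\end{thebibliography}

\end{document}
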